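\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\cc{\mathbb C}
\def\ee{\mathbb E}
\def\cE{\mathcal E}
\def\la{\lambda}
\def\ga{\gamma}
\def\Gr{\operatorname{Gr}}
\def\Re{\operatorname{Re}}

\title[Asymptotics of the largest Schubert intersection numbers]
{Asymptotics of the largest Schubert intersection numbers for Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C(n)$ be the largest Littlewood--Richardson coefficient which occurs in the
cohomology of a Grassmannian of subspaces of $\cc^n$. We prove that
$$\log C(n)\,=\,\kappa\, n^2+O(n^{4/3}),$$
where $\kappa\approx 0.045313$ is given by an explicit series. The same formula
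counts Knutson--Tao puzzles of side~$n$. More generally, for every Grassmannian and
every number of Schubert conditions, we find the growth rate of the largest intersection
number and the limit shape of all maximizers. Both come from the conformal map of an ellipse.
\end{abstract}

\maketitle

\section{Introduction}

Schubert calculus produces large families of nonnegative integers, and for each family
one wants to know how large they get and where the maximum is attained. At the scale
$e^{\Theta(n^2)}$, exact answers usually rest on a product formula or a determinant.
This paper gives an exact answer for the intersection numbers of Schubert varieties in
a Grassmannian, where neither is available.

\subsection*{Main results}
Fix $k,m\ge1$, let $n=k+m$, and let $R=(m^k)$ be the $k\times m$ rectangle.
For partitions $\la^1,\ldots,\la^r\subseteq R$, the \emph{Schubert intersection number}
$$c(\la^1,\ldots,\la^r)\,:=\,\langle s_{\la^1}\cdots s_{\la^r},\,s_R\rangle$$
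counts the points of $\Gr(k,n)$ which lie on $r$ Schubert varieties in general position,
when $\sum|\la^i|=km$. For $r=3$ it is the \emph{Littlewood--Richardson coefficient}
$c_{\la^1\la^2}^{\nu}$, where $\nu$ is the complement of $\la^3$ in~$R$. It also counts
\emph{Knutson--Tao puzzles} of side $n$ with a given boundary~\cite{KTW}. Let
$$C_r(k,m)\,:=\,\max_{\la^1,\ldots,\la^r}\,c(\la^1,\ldots,\la^r),\qquad
C(n)\,:=\,\max_{k+m=n}\,C_3(k,m).$$

Stanley~\cite{St} asked for the growth rate of
$u(n)=\max_{w\in S_n}\mathfrak S_w(1,\ldots,1)$ and for the shape of the maximizers.
Morales, Pak and Panova~\cite{MPP} answered both questions for layered permutations,
using Proctor's product formula. They singled out the enumeration of puzzles as a close
relative of the unrestricted problem \cite[\S4.1]{MPP}. Setiabrata~\cite{Set} has since
proved that Stanley's limit exists, without finding its value. We do not find that value
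either. Instead we answer both of Stanley's questions, with no restriction on the
partitions, for the intersection numbers.

When the number of boxes is fixed rather than the Grassmannian, the largest
Littlewood--Richardson coefficient was studied by Stanley, by Pak, Panova and
Yeliussizov~\cite{PPY}, and by Pak and Soskin~\cite{PS}. There the maximum is attained
near the Plancherel shape, and its growth rate comes from a summation identity. In our
setting the walls of $R$ change both the rate and the shape. The closest results at our
scale are large deviation bounds~\cite{BGH} and a variational principle for continuous
hives~\cite{NS}. To our knowledge, the growth rate of $C(n)$ was not known.

\begin{theorem}\label{t:main}
Fix $r\ge3$. Uniformly over all $k,m\ge 1$ with $k+m=n$, we have:
$$\log C_r(k,m)\,=\,\tfrac12\, f_r(k,m)\,+\,O(n^{4/3}),$$
where $f_r$ is the explicit function~\eqref{eq:f}, homogeneous of degree two.
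\end{theorem}

\begin{corollary}\label{c:puzzles}
We have $\log C(n)=\kappa n^2+O(n^{4/3})$, with $\kappa$ as in~\eqref{eq:kappa}.
The same formula holds for the logarithm of the total number of puzzles of side~$n$.
\end{corollary}

To describe the maximizers, consider the ellipse $\Omega=\Omega_r(k,m):=\{z\in\cc: Q(z)<0\}$, where
\begin{equation}\label{eq:Q}
Q(x+iy)\,:=\,(r+2)\,x^2+(r-2)\,y^2-2(m-k)\,x-km.
\end{equation}
The \emph{profile} $\omega_\la$ is the boundary of the Young diagram drawn at $45^\circ$.
Formally, it is the piecewise linear function with
$\omega_\la(j)=|j|+2\,\#\{\text{boxes of $\la$ with content $j$}\}$ for $j\in\mathbb Z$.

\begin{theorem}\label{t:shape}
Fix $r\ge3$, and let $n\to\infty$ with $k/n\to k_0>0$ and $m/n\to m_0>0$. Suppose that
$c(\la^1,\ldots,\la^r)\ge C_r(k,m)\,e^{-o(n^2)}$. Then for every~$i$, uniformly in~$x$,
$$\tfrac1n\,\omega_{\la^i}(nx)\,\longrightarrow\,\ee\,\bigl|x-2\Re Z\bigr|,$$
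where $Z$ is the point at which a planar Brownian motion started at $0$ leaves $\Omega_r(k_0,m_0)$.
\end{theorem}

Thus all $r$ partitions have the same limit shape, whose curvature is a projection of the
harmonic measure of an ellipse.

\subsection*{Exact constants}
For real $r>2$ and $k,m>0$, define $\ga>0$ and $a\in(0,\ga)$ by
$$2\cosh\ga\,=\,r,\qquad \frac{\sinh a}{\sinh(\ga-a)}\,=\,\frac km\,.$$
Let $\beta_j:=\coth(\pi^2j/2\ga)$ for odd $j$, and $\beta_j:=\tanh(\pi^2j/2\ga)$ for even~$j$. Then
\begin{equation}\label{eq:f}
f_r(k,m)\,:=\,4T\,\sum_{j\ge1}\frac{\beta_j\,\sin^2(\pi ja/\ga)}{j\,(1+\pi^2j^2/\ga^2)}\,,
\qquad\text{where}\quad T:=\frac{k^2+m^2+rkm}{r+2}\,.
\end{equation}
For $r=3$ we have $\ga=2\log\frac{1+\sqrt5}2$, and with this value of $\ga$,
\begin{equation}\label{eq:kappa}
\kappa\,:=\,\tfrac12\,f_3\bigl(\tfrac12,\tfrac12\bigr)\,=\,
\frac12\sum_{j\ \mathrm{odd}}\frac{\coth(\pi^2j/2\ga)}{j\,(1+\pi^2j^2/\ga^2)}\,\approx\,0.045313.
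\end{equation}

\subsection*{Outline of the paper}
Section~\ref{s:back} collects the facts we need about Schur functions and subordination.
Theorem~\ref{t:main} and Corollary~\ref{c:puzzles} are proved in Section~\ref{s:main},
and Theorem~\ref{t:shape} in Section~\ref{s:shape}. Section~\ref{s:fin} has final remarks
and open problems.

\section{Background}\label{s:back}

Throughout the paper, $D:=km$ and $d:=m-k$.

\subsection{Schur functions and Gaussian integrals}
We treat the power sums $p_j$ as independent complex variables, so that
$s_\la(p)=\sum_\rho\chi^\la(\rho)\,p_\rho/z_\rho$, see \cite[\S I.7]{Mac}.
This polynomial is homogeneous of degree $|\la|$ when $\deg p_j=j$. For $\la\subseteq R$ it
involves only $p_1,\ldots,p_{n-1}$, by the Murnaghan--Nakayama rule. We therefore take
$p\in\cc^{n-1}$, put $p_j=0$ for $j\ge n$, and write
$$\|p\|^2:=\sum_j\frac{|p_j|^2}{j}\,,\qquad |p|_2^2:=\sum_j|p_j|^2,\qquad
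\partial_j:=j\,\frac{\partial}{\partial p_j}\,.$$
For real $r>0$, let $\ee_r$ be the expectation for the Gaussian density proportional to
$e^{-\|p\|^2/r}$. The monomials $p_\rho$ are orthogonal, with
$\ee_r|p_\rho|^2=r^{\ell(\rho)}z_\rho$. In particular, the $s_\la$ are orthonormal for $\ee_1$. Define
$$N_r\,:=\,\ee_r|s_R|^2\,=\,\sum_{\rho\vdash D}\frac{\chi^R(\rho)^2\,r^{\ell(\rho)}}{z_\rho}\,,
\qquad M_r\,:=\,\max_p\,|s_R(p)|^2\,e^{-\|p\|^2/r}.$$
Comparing a maximum with a sum of squares, as we do next, is the approach of~\cite{PPY}; see also~\cite{HW}.

\begin{proposition}\label{p:squares}
For an integer $r\ge 2$, we have $N_r=\sum c(\la^1,\ldots,\la^r)^2$. In particular,
$N_2=\binom nk$, and $C_r(k,m)^2\le N_r\le 2^{rn}\,C_r(k,m)^2$.
\end{proposition}

\begin{proof}
A sum of $r$ independent samples from $\ee_1$ is a sample from $\ee_r$, and
\begin{equation}\label{eq:coprod}
s_R(p^1+\cdots+p^r)\,=\,\sum c(\la^1,\ldots,\la^r)\,s_{\la^1}(p^1)\cdots s_{\la^r}(p^r).
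\end{equation}
Now use orthonormality. There are $\binom nk\le 2^n$ partitions in $R$, and $c(\la,\mu)$
is $1$ for complementary partitions and $0$ otherwise.
\end{proof}

\begin{lemma}\label{l:gauss}
{\rm(1)} We have $M_r\le N_r$, and $|s_\la(p)|^2\le e^{\|p\|^2}$ for all $\la\subseteq R$.

{\rm(2)} Let $G$ be the absolute value of a homogeneous polynomial of degree $2D$ in
independent vectors $p^1,\ldots,p^s$. Then
$\ee_r\,G\le(en)^{sn}\max G\,e^{-\sum\|p^i\|^2/r}$. In particular, $N_r\le(en)^nM_r$.
\end{lemma}

\begin{proof}
Part (1) is the Cauchy--Schwarz inequality, since
$\sum_\rho|p_\rho|^2r^{-\ell(\rho)}/z_\rho=e^{\|p\|^2/r}$.
For (2), let $\tau^2=1-1/n$. Splitting off a $1/n$ fraction of the Gaussian exponent gives
$\ee_rG\le n^{sn}\max G\,e^{-\tau^2\sum\|p^i\|^2/r}$. The substitution
$p^i_j\mapsto\tau^jp^i_j$ multiplies $G$ by $\tau^{2D}\ge e^{-n}$, and multiplies each
$\|p^i\|^2$ by at most $\tau^2$. This proves the claim.
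\end{proof}

\subsection{Two identities}
Both identities below are known, and we include the short proofs to fix the normalization.
The first says that $s_R$ is a singular vector of the Virasoro algebra~\cite{WY,MY}.

\begin{proposition}\label{p:vir}
We have $\sum_a p_a\partial_a\,s_R=D\,s_R$, and for all $j\ge1$,
$$\Bigl(\,\sum_{a+b=j}\partial_a\partial_b\,-\,d\,\partial_j\,+\,\sum_{a}p_a\,\partial_{a+j}\Bigr)\,s_R\,=\,0,$$
where the indices $a,b$ are positive.
\end{proposition}

\begin{proof}
The first equation is homogeneity. Let $P_a=x_1^a+\cdots+x_k^a$. By the Cauchy identity and
orthogonality of Schur polynomials on the torus, $k!\,s_R(p)$ is the constant term in $x$ of
$$I\,=\,\prod_{i\ne i'}\Bigl(1-\frac{x_i}{x_{i'}}\Bigr)\,\prod_i x_i^{-m}\,\exp\sum_a\frac{p_aP_a}{a}\,.$$
The constant term of $\sum_ix_i\frac{\partial}{\partial x_i}(x_i^jI)$ is zero. Since
$$\sum_{i\ne i'}x_i^j\,\frac{x_i+x_{i'}}{x_i-x_{i'}}\,=\,(k-j)P_j+\sum_{a+b=j}P_aP_b\,,$$
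that expression equals $\bigl(\sum_{a+b=j}P_aP_b-dP_j+\sum_ap_aP_{a+j}\bigr)I$.
Finally, $P_aI=\partial_aI$.
\end{proof}

The second is the Schur case of Macdonald's eigenvalue equation \cite[\S VI.4]{Mac}.

\begin{proposition}\label{p:mac}
For $w\in\cc^*$, let $v(z)$ be the vector with $v_j(z)=(w^j-1)z^{-j}$. Then
$$[z^0]\ \exp\Bigl(\sum_j\frac{1-w^{-j}}{j}\,p_jz^j\Bigr)\,s_\la\bigl(p+v(z)\bigr)
\,=\,\Bigl(1+(w-2+w^{-1})\sum_{(i,j)\in\la}w^{j-i}\Bigr)\,s_\la(p).$$
\end{proposition}

\begin{proof}
Take $p_j=x_1^j+\cdots+x_N^j$ with $N$ large. The exponential becomes
$\prod_i\frac{1-zx_i/w}{1-zx_i}$, and at $z=1/x_i$ the shift by $v(z)$ replaces $x_i$ by $wx_i$.
Summing the residues at $z=1/x_i$ and $z=\infty$, the left side equals
$$w^{-N}s_\la\,+\,(w-1)\,w^{-N}\sum_i\prod_{i'\ne i}\frac{wx_i-x_{i'}}{x_i-x_{i'}}\,
s_\la(x_1,\ldots,wx_i,\ldots,x_N).$$
By the bialternant formula, the last sum is $\sum_iw^{\la_i+N-i}s_\la$. Summing geometric
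series along the rows of $\la$ gives the result.
\end{proof}

\subsection{Subordination}
For $r>2$ the ellipse $\Omega$ is convex and contains $0$. Let $\Phi$ be its conformal map
onto the unit disc with $\Phi(0)=0$ and $\Phi'(0)>0$. Write
$$\Psi(t):=\Phi^{-1}(t)=\sum_{j\ge1}\psi_jt^j,\qquad \cE_r:=\sum_{j\ge1}\frac{\psi_j^2}{j}\,.$$
The $\psi_j$ are real by symmetry. Note that $Q(z)=2\Re z^2+r|z|^2-2d\Re z-D$.
Averaging $Q(\Psi(t))=0$ over $|t|=1$ gives
\begin{equation}\label{eq:l2}
\sum_j\psi_j^2\,=\,D/r.
\end{equation}

\begin{lemma}\label{l:sub}
Let $A(t)=\sum_{j\ge1}\alpha_jt^j$ be holomorphic with $Q(A(t))\le0$ for $|t|<1$. Then
$\sum_j|\alpha_j|^2/j\le\cE_r$. Equality holds only if $A(t)=\Psi(e^{i\vartheta}t)$ for some real $\vartheta$.
\end{lemma}

\begin{proof}
By the open mapping theorem, $A=\Psi\circ\varphi$ for a self-map $\varphi$ of the disc with
$\varphi(0)=0$. Rogosinski's theorem \cite[Thm~6.2]{Dur} states that in this case
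$\sum_{j\le J}|\alpha_j|^2\le\sum_{j\le J}\psi_j^2$ for every $J$. Multiply by
$\frac1J-\frac1{J+1}$ and sum over $J$. Equality forces $|\alpha_1|=\psi_1$, and then
$\varphi$ is a rotation by the Schwarz lemma.
\end{proof}

\section{Asymptotics of the largest intersection number}\label{s:main}

\subsection{The outline}
By Proposition~\ref{p:squares} and Lemma~\ref{l:gauss}, it suffices to estimate $M_r$.
We let $r$ vary over all real numbers in $[2,\infty)$. At a point where $M_r$ is attained,
Proposition~\ref{p:vir} produces a polynomial which maps the disc approximately into~$\Omega$.
Lemma~\ref{l:sub} then bounds $\frac{d}{dr}\log M_r$ from above by $\cE_r$, up to a small error.

We have an upper bound for $M_r$ at $r=2$, from Poincar\'e duality, and a lower bound as
$r\to\infty$, from the hook-length formula. The integral of $\cE_r$ turns out to account for the
whole difference between them. So the bound on the derivative leaves no slack, and it
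determines $M_r$ for all~$r$.

\subsection{Technical estimates}
We begin with a general property of maxima.

\begin{lemma}\label{l:max}
Let $F\neq0$ be a polynomial, and let $W(p)$ be the sum of $\sum_jb_j|p_j|^2$ and a real affine
function, where all $b_j>0$. Let $p$ maximize $\log|F|^2-W$, and put $\xi_j:=\partial_j\log F(p)$.
Then $\xi_j=\partial_jW(p)$. Moreover, for every vector~$v$, the function
$G(v):=\frac{F(p+v)}{F(p)}\exp\bigl(-\sum_j\xi_jv_j/j\bigr)$ satisfies
$$|G(v)|^2\le\exp\sum_jb_j|v_j|^2,\qquad\text{and}\qquad
\Bigl|\sum_{a,b}v_av_b\,\frac{\partial^2\log F}{\partial p_a\partial p_b}(p)\Bigr|\le\sum_jb_j|v_j|^2.$$
\end{lemma}

\begin{proof}
The formula for $\xi_j$ is the critical point equation, with $\partial_jW$ the Wirtinger derivative.
The first inequality says that the value at $p+v$ is at most the value at $p$. For the second,
apply the first to $sv$ and expand to second order in the complex number~$s$.
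\end{proof}

\begin{lemma}\label{l:ellipse}
Let $r>2$ and $s_R(p)\ne0$. Define $\xi_j:=\partial_j\log s_R(p)$, \ $e_j:=\xi_j-\overline{p_j}/r$, and
$$A(t):=\sum_j\xi_jt^j,\qquad B(t):=\sum_{a,b}t^{a+b}\,\partial_a\partial_b\log s_R(p).$$
Then $r|\xi|_2^2=D+r\sum_j\overline{e_j}\,\xi_j$, and for all $|t|<1$ we have:
$$Q\bigl(A(t)\bigr)\,\le\,2|B(t)|\,+\,\frac{2r\,|e|_2\,|\xi|_2}{1-|t|}\,.$$
\end{lemma}

\begin{proof}
Let $\sigma_j:=\sum_ap_a\xi_{a+j}=r\sum_a\overline{\xi_a}\,\xi_{a+j}-r\sum_a\overline{e_a}\,\xi_{a+j}$.
Proposition~\ref{p:vir} gives $\sigma_0=D$, which is the first claim. It also gives
$A^2+B-dA+\sum_{j\ge1}\sigma_jt^j=0$. Therefore,
$$2\Re A^2-2d\Re A+\Bigl(\sigma_0+2\Re\sum_{j\ge1}\sigma_jt^j\Bigr)-D\,=\,-2\Re B.$$
If the terms containing $e$ are dropped, the bracket becomes $r$ times the Poisson integral of the
boundary values of $|A|^2$. This is at least $r|A(t)|^2$, since $|A|^2$ is subharmonic.
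The dropped terms total at most $2r|e|_2|\xi|_2/(1-|t|)$ in absolute value.
\end{proof}

\begin{proposition}\label{p:deriv}
For almost every $r>2$, we have:
$$\frac{d}{dr}\log M_r\,\le\,\cE_r+5\,D^{2/3}r^{-4/3}.$$
\end{proposition}

\begin{proof}
As a maximum of affine functions of $1/r$, the function $\log M_r$ is convex in $1/r$, hence locally
Lipschitz. Where it is differentiable, its derivative equals $X:=\|p\|^2/r^2$ for any maximizer $p$.

Apply Lemmas~\ref{l:max} and~\ref{l:ellipse} at $p$, with $b_j=1/(rj)$. We get $e=0$, so that
$X=\sum|\xi_j|^2/j$ and $|\xi|_2^2=D/r$. Taking $v_j=jt^j$ gives
$|B(t)|\le r^{-1}(1-|t|^2)^{-2}$.

Let $\varepsilon:=(rD)^{-1/3}<1$ and $\eta:=2/(r\varepsilon^2)$. Then $Q(A(t))\le\eta$ for
$|t|^2\le1-\varepsilon$. Since $Q$ is convex and $Q(0)=-D$, we have $Q(\delta A(t))\le0$ for these $t$,
where $\delta:=D/(D+\eta)$. Lemma~\ref{l:sub} for the function $\delta A(\sqrt{1-\varepsilon}\,t)$ now gives
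$$\delta^2\sum_j(1-\varepsilon)^j\,\frac{|\xi_j|^2}{j}\,\le\,\cE_r\,.$$
Since $1-\delta^2(1-\varepsilon)^j\le2\eta/D+j\varepsilon$, we conclude that
$$X\,\le\,\cE_r+\Bigl(\frac{2\eta}D+\varepsilon\Bigr)\frac Dr\,=\,\cE_r+5\,D^{2/3}r^{-4/3}.\qedhere$$
\end{proof}

\subsection{Evaluating the constants}
In this subsection $k,m>0$ are fixed real numbers. We show that $f_r$ is a primitive of $\cE_r$,
and find its behavior at both ends.

First we continue $\Phi$ beyond $\Omega$. Let
$$z(\zeta):=\frac{d}{r+2}+L\sinh\zeta,\qquad\text{where}\quad L:=\frac{\sqrt T}{\sinh\ga}\,.$$
The semiaxes of $\Omega$ are $\sqrt{T/(r+2)}=L\sinh\frac\ga2$ and $\sqrt{T/(r-2)}=L\cosh\frac\ga2$.
Hence $z$ maps the strip $|\Re\zeta|<\ga/2$ onto $\Omega$, and it identifies exactly the points
$\zeta$ and $i\pi-\zeta$ modulo $2\pi i$. Put $z^*(\zeta):=z(\ga-\zeta)$ and $t(\zeta):=\Phi(z(\zeta))$.
On the line $\Re\zeta=\ga/2$ we have $z^*=\overline z$ and $|t|=1$. By analytic continuation
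and reflection, $t$ is meromorphic on $\cc$, and
\begin{equation}\label{eq:conic}
z^2+z^{*2}+rzz^*-d(z+z^*)=D,\qquad t(\ga-\zeta)=1/t(\zeta),\qquad t(i\pi-\zeta)=t(\zeta).
\end{equation}
In particular, $\Phi$ extends to a meromorphic function on $\cc$.

Let $\theta\in(-\ga/2,\ga/2)$ be the real solution of $z(\theta)=0$. Then $t$ is an elliptic function
with periods $2\ga$ and $2\pi i$, zeros $\theta$ and $i\pi-\theta$, poles $\ga-\theta$ and
$\ga+\theta-i\pi$, and $t(\ga/2)=1$. These data determine $t$, so $\Phi$ depends analytically on~$r$.
At the poles we have $z^*=0$, so $z=m$ and $z=-k$ respectively, by~\eqref{eq:conic}. This gives
\begin{equation}\label{eq:km}
k=2L\cosh\tfrac\ga2\,\sinh\bigl(\tfrac\ga2+\theta\bigr),\qquad
m=2L\cosh\tfrac\ga2\,\sinh\bigl(\tfrac\ga2-\theta\bigr),
\end{equation}
and so $a=\ga/2+\theta$.

Let $\widehat\Omega$ be the closed ellipse which is the image of $|\Re\zeta|\le3\ga/2$.
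Then $|\Phi|=1$ on its boundary. The only zeros and poles of $\Phi$ in $\widehat\Omega$ are a simple
zero at $0$ and simple poles at $m$ and~$-k$.

\begin{lemma}\label{l:int}
We have:
\begin{equation}\label{eq:int}
f_r\,=\,m\int_{-k}^0\log|\Phi(x)|\,dx\,+\,k\int_0^m\log|\Phi(x)|\,dx.
\end{equation}
Moreover, $f_r\to0$ as $r\to2$, and as $r\to\infty$,
\begin{equation}\label{eq:infty}
f_r\,=\,D\log(rD)+2D+k^2\log k+m^2\log m-n^2\log n+o(1).
\end{equation}
\end{lemma}

\begin{proof}
For real $|\sigma|<\ga/2$, let $g(\sigma):=-\log|t(\sigma)|$. Substitute $x=z(\sigma)$ and
use~\eqref{eq:conic} to fold the range of integration at $\sigma=\ga/2$:
\begin{align*}
\int_0^m\log|\Phi|\,dx\,&=\,L\int_\theta^{\ga/2}g(\sigma)\bigl(\cosh(\ga-\sigma)-\cosh\sigma\bigr)d\sigma\\
&=\,2L\sinh\tfrac\ga2\int_\theta^{\ga/2}g(\sigma)\sinh\bigl(\tfrac\ga2-\sigma\bigr)d\sigma.
\end{align*}
The other integral is folded at $-\ga/2$ in the same way. By~\eqref{eq:km}, the right side
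of~\eqref{eq:int} equals $2T\int_{-\ga/2}^{\ga/2}gK\,d\sigma$, where
$$K(\sigma):=\frac{\sinh\bigl(\frac\ga2+\min(\sigma,\theta)\bigr)\,\sinh\bigl(\frac\ga2-\max(\sigma,\theta)\bigr)}{\sinh\ga}\,.$$

Expand $K$ and $g$ in the orthonormal basis
$\phi_j(\sigma)=\sqrt{2/\ga}\,\sin\nu_j(\sigma+\ga/2)$, where $\nu_j=\pi j/\ga$.
Since $K$ is the Dirichlet Green function of $1-d^2/d\sigma^2$, its coefficients are
$\phi_j(\theta)/(1+\nu_j^2)$. On the cylinder $\{|\Re\zeta|<\ga/2\}/2\pi i\mathbb Z$, the function
$-\log|t|$ is the sum of the Green functions with poles $\theta$ and $i\pi-\theta$.
Separating variables, we find that the coefficients of $g$ are
$$\frac{\pi}{\nu_j}\cdot\frac{\phi_j(\theta)\cosh\pi\nu_j+\phi_j(-\theta)}{\sinh\pi\nu_j}
\,=\,\frac{\pi}{\nu_j}\,\beta_j\,\phi_j(\theta),$$
because $\phi_j(-\theta)=(-1)^{j+1}\phi_j(\theta)$. Parseval's identity turns $2T\int gK$
into~\eqref{eq:f}, which proves~\eqref{eq:int}. The series also shows that $f_r=O(\ga^2)$ as $r\to2$.

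Now let $r\to\infty$. The function $U(z):=\Phi(z)(1-z/m)(1+z/k)/z$ has no zeros or poles in
$\widehat\Omega$. On the boundary of $\widehat\Omega$ we have $|z|\sim\sqrt{rD}$, so that
$|U|\sim\sqrt{r/D}$. By the maximum principle for $U$ and $1/U$, this holds uniformly on $[-k,m]$. Thus
$$\int_0^m\log|\Phi|\,dx\,=\,\frac m2\log(rD)+m+k\log k-n\log n+o(1).$$
The other integral is obtained by exchanging $k$ and $m$, and~\eqref{eq:infty} follows.
\end{proof}

\begin{lemma}\label{l:key}
For all $r>2$, we have $\frac{d}{dr}f_r=\cE_r$.
\end{lemma}

\begin{proof}
The points $0,m,-k$ do not depend on $r$, so $h(z):=\frac{\partial}{\partial r}\log\Phi(z)$ is
holomorphic on $\widehat\Omega$. Let $H(z):=\int_0^zh$. By~\eqref{eq:int},
\begin{equation}\label{eq:fprime}
\tfrac{d}{dr}f_r\,=\,kH(m)-mH(-k).
\end{equation}
Let also $P(z):=\int_0^zu\,d\log\Phi(u)$ on $\overline\Omega$, so that $P(\Psi(t))=\sum_j\psi_jt^j/j$.

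We work on the cylinder $\ga/2\le\Re\zeta\le3\ga/2$, where $z\in\widehat\Omega$ and
$z^*\in\overline\Omega$. The involution $\iota(\zeta):=2\ga-i\pi-\zeta$ of this cylinder preserves
$z^*$ and $t$. The function $\widetilde z:=z\circ\iota$ satisfies $z+\widetilde z=d-rz^*$. We claim that
\begin{equation}\label{eq:H}
H(z)+H(\widetilde z)\,=\,rH(z^*)-P(z^*)+H(m)+H(-k).
\end{equation}
Indeed, near a generic point, view $z,\widetilde z,z^*$ as functions of $t$ and $r$, and let a dot
denote the derivative in $r$ at fixed $t$. From $\Phi(z)=\Phi(\widetilde z)=t$ and $\Phi(z^*)=1/t$ we get
$$dH(z)=-\dot z\,\frac{dt}t,\quad dH(\widetilde z)=-\dot{\widetilde z}\,\frac{dt}t,\quad
dH(z^*)=\dot z^*\,\frac{dt}t,\quad dP(z^*)=-z^*\,\frac{dt}t\,.$$
Since $\dot z+\dot{\widetilde z}=-z^*-r\dot z^*$, the two sides of~\eqref{eq:H} have the same
differential. They agree at a point where $z^*=0$, which proves the claim.

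Let $y:=z-\widetilde z=2z+rz^*-d$, and apply the residue theorem to the form $H(z)\,y\,dt/t$ on the
cylinder. Its poles are the points $z=m$ and $z=-k$, where $y=n$ and $y=-n$, and where $dt/t$ has
residue $-1$. The involution $\iota$ exchanges the two boundary circles, reverses their direction,
and changes the sign of $y$. On the circle $\Re\zeta=\ga/2$ we have $|t|=1$, $z=\Psi(t)$ and
$z^*=\Psi(1/t)$. Writing $\langle\cdot\rangle$ for the average over $|t|=1$, we obtain
$$\bigl\langle\bigl(H(\widetilde z)-H(z)\bigr)\,y\bigr\rangle\,=\,-n\bigl(H(m)-H(-k)\bigr).$$
Eliminate $H(\widetilde z)$ using~\eqref{eq:H}. Comparing Fourier series, we have:
$$r\langle H(z^*)\,y\rangle=2r\langle H(z)\,z^*\rangle=2\langle H(z)\,y\rangle,\qquad
\langle P(z^*)\,y\rangle=2\cE_r,\qquad\langle y\rangle=-d.$$
What remains is $2\cE_r+d\bigl(H(m)+H(-k)\bigr)=n\bigl(H(m)-H(-k)\bigr)$.
Thus $\cE_r=kH(m)-mH(-k)$, and~\eqref{eq:fprime} completes the proof.
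\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}
By Proposition~\ref{p:squares}, the theorem is a consequence of the following estimate.

\begin{proposition}\label{p:final}
For all real $r>2$ and all integers $k,m\ge1$, both $\log M_r$ and $\log N_r$ differ from
$f_r(k,m)$ by at most $12\,(km)^{2/3}+O(n\log n)$, where the implied constant is absolute.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:gauss}, it suffices to bound $\Delta(r):=\log M_r-f_r$.
By Proposition~\ref{p:deriv} and Lemma~\ref{l:key}, for all $2<r_1<r_2$ we have:
\begin{equation}\label{eq:mono}
\Delta(r_2)-\Delta(r_1)\,\le\,\int_2^\infty5\,D^{2/3}r^{-4/3}\,dr\,\le\,12\,D^{2/3}.
\end{equation}
As $r_1\to2$, we have $\Delta(r_1)\to\log M_2\le\log\binom nk$. This gives the upper bound.

For the lower bound, take $p=(\sqrt{rD},0,\ldots,0)$. By the hook-length formula,
$$\log M_r\,\ge\,D\log(rD)-D-2\sum_{i=1}^k\sum_{j=1}^m\log(i+j-1).$$
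The double sum is the midpoint approximation to
$$\int_0^k\!\!\int_0^m\log(x+y)\,dy\,dx\,=\,\tfrac12\bigl(n^2\log n-k^2\log k-m^2\log m\bigr)-\tfrac32D.$$
The cell $(i,j)$ contributes an error $O((i+j)^{-2})$, so the total error is $O(\log n)$.
Comparing with~\eqref{eq:infty}, we get $\liminf_{r\to\infty}\Delta(r)\ge-O(\log n)$.
Now let $r_2\to\infty$ in~\eqref{eq:mono}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:puzzles}]
The number of puzzles of side $n$ lies between $C(n)$ and $8^nC(n)$. Also,
$f_3(\lfloor n/2\rfloor,\lceil n/2\rceil)=2\kappa n^2+O(n)$ by~\eqref{eq:int} and homogeneity.
It remains to show that $f_3(k,m)\le2\kappa n^2$.

The factor $T=(n^2+km)/5$ is largest at $k=m$. Consider the series in~\eqref{eq:f} as a function of
$x=2\pi a/\ga$. It is symmetric about $x=\pi$, which corresponds to $k=m$. Its derivative is
$\frac12\sum_jg_j\sin jx$, where $g_j:=\beta_j/(1+\pi^2j^2/\ga^2)$.

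Here $10.6<\pi^2/\ga^2<10.7$ and $|\beta_j-1|\le3e^{-10j}$. The second derivative of
$1/(1+\pi^2u^2/\ga^2)$ is at least $0.4\,u^{-4}$ for $u\ge1$. Hence
$$g_j-2g_{j+1}+g_{j+2}\,\ge\,0.4\,(j+2)^{-4}-1.1\,e^{-10j}\,>\,0.$$
Following Fej\'er, sum by parts twice:
$$\sum_jg_j\sin jx\,=\,\sum_j(g_j-2g_{j+1}+g_{j+2})\,\frac{(j+1)\sin x-\sin(j+1)x}{4\sin^2(x/2)}\,.$$
This is nonnegative for $0<x<\pi$. So the series is also largest at $k=m$.
\end{proof}

\section{The limit shape}\label{s:shape}

In this section $r\ge3$ is a fixed integer, $n\to\infty$, and $(k/n,m/n)\to(k_0,m_0)$.
The symbols $\Psi$, $\psi_j$ and $\cE_r$ now refer to the ellipse $\Omega_r(k_0,m_0)$.
We write $f^0_r:=f_r(k_0,m_0)$. Recall that $\Psi$ extends analytically to the closed disc.

\subsection{Approximate maximizers}
We first show that every point which nearly attains $M_r$ is close to a rotation of $\Psi$.

\begin{lemma}\label{l:near}
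Suppose $q\in\cc^{n-1}$ satisfies $\log|s_R(q)|^2-\|q\|^2/r\ge f^0_r\,n^2-o(n^2)$.
Then along a subsequence, there is a real $\vartheta$ such that
$q_j/(rn)\to\psi_je^{-ij\vartheta}$ for every~$j$.
\end{lemma}

\begin{proof}
Let $p$ maximize $\log|s_R(p)|^2-\|p\|^2/r-\sum_j|p_j-q_j|^2/j^2$. Compare with the value at $q$
and use Proposition~\ref{p:final}. We see that $p$ also satisfies the hypothesis of the lemma,
and that $\sum_j|p_j-q_j|^2/j^2=o(n^2)$.

Apply Lemmas~\ref{l:max} and~\ref{l:ellipse} at $p$, with $b_j\le2/j$. We get
$e_j=(\overline{p_j}-\overline{q_j})/j$, so $|e|_2=o(n)$ and $|\xi|_2=O(n)$. For every fixed
$|t|<1$, we get $B(t)=O(1)$ and $Q(A(t))\le o(n^2)$. Pass to a subsequence along which
$\xi_j/n\to\alpha_j$ for all $j$. Then $\sum_j\alpha_jt^j$ maps the disc into the closure of
$\Omega_r(k_0,m_0)$. Since $|\xi|_2=O(n)$, we also have
$$\frac{\|p\|^2}{r^2n^2}\,=\,\frac1{n^2}\sum_j\frac{|\xi_j-e_j|^2}{j}\,\longrightarrow\,\sum_j\frac{|\alpha_j|^2}j\,.$$

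For $2<r'<r$, use $p$ as a test point for $M_{r'}$. This gives
$$\bigl(\tfrac1{r'}-\tfrac1r\bigr)\|p\|^2\,\ge\,(f^0_r-f^0_{r'})\,n^2-o(n^2).$$
Let $n\to\infty$ and then $r'\to r$. By Lemma~\ref{l:key}, we get $\sum|\alpha_j|^2/j\ge\cE_r$.
The equality case of Lemma~\ref{l:sub} gives $\alpha_j=\psi_je^{ij\vartheta}$. Finally,
$q_j/(rn)\to\overline{\alpha_j}$ for every fixed~$j$.
\end{proof}

Next we recover a partition from a point where its Schur function is large. The resulting curve is
the limit shape of the corresponding Schur measure~\cite{Oko}. We need it for an individual
partition, rather than for a random one.

\begin{lemma}\label{l:schur}
Let $\la\subseteq R$ and $q\in\cc^{n-1}$ satisfy $\log|s_\la(q)|^2-\|q\|^2\ge-o(n^2)$, and suppose that
$q_j/n\to\psi_j$ for every $j$. Then $\liminf|\la|/n^2\ge\sum_j\psi_j^2$.
If $|\la|/n^2\to\sum_j\psi_j^2$, then uniformly in $x$,
$$\tfrac1n\,\omega_\la(nx)\,\longrightarrow\,\bigl\langle\,|x-2\Re\Psi(z)|\,\bigr\rangle,$$
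where $\langle\cdot\rangle$ is the average over $|z|=1$.
\end{lemma}

\begin{proof}
Write the $o(n^2)$ term as $\delta_nn^2$, and choose $J=J(n)<n$ with $J\to\infty$ and
$J^2\delta_n\to0$. Let $p$ maximize
$$\log|s_\la(p)|^2-\|p\|^2-\sum_{j\le J}|p_j-q_j|^2/j.$$
By Lemma~\ref{l:gauss}(1), the last sum is at most $\delta_nn^2$ at the maximum. Thus
$p_j/n\to\psi_j$ for every $j$, and $\sum_{j\le J}|p_j-q_j|=o(n)$. By Lemma~\ref{l:max}, we have
$\xi_j:=\partial_j\log s_\la(p)=\overline{p_j}+e_j$, where $\sum_j|e_j|=o(n)$.

Homogeneity gives $\sum_jp_j\xi_j=|\la|$, so $|p|_2^2=|\la|+o(n^2)$. The first claim follows by
Fatou's lemma. If $|\la|/n^2\to\sum\psi_j^2$, it also follows that $p/n\to\psi$ in $\ell^2$.

Fix a real $u\ne0$, and apply Proposition~\ref{p:mac} at $p$ with $w=e^{iu/n}$. With $G$ as in
Lemma~\ref{l:max}, we obtain
\begin{equation}\label{eq:char}
1+(w-2+w^{-1})\sum_{(i,j)\in\la}w^{j-i}\,=\,\bigl\langle e^{V_n(z)}\,\Theta_n(z)\bigr\rangle,
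\end{equation}
where $\Theta_n(z):=G(v(z))$ and
$$V_n(z):=\sum_{j<n}\frac{(1-w^{-j})\,p_jz^j+(w^j-1)\,\xi_jz^{-j}}{j}\,.$$
Note that $|w^j-1|\le|u|j/n$. So replacing $\xi_j$ by $\overline{p_j}$ changes $V_n$ by $o(1)$,
uniformly on $|z|=1$. After this change $V_n$ is purely imaginary on the circle, and it converges to
$2iu\Re\Psi$ in $L^2$. Therefore $e^{V_n}\to e^{2iu\Re\Psi}$ in $L^2$.

The function $\Theta_n$ is entire in $1/z$, and equals $1$ at $z=\infty$. By Lemma~\ref{l:max} with
$b_j\le2/j$, we have $|\Theta_n|^2\le e^{u^2}$ on $|z|=1$, and $|\Theta_n|^2\le1+O(n^{-2})$ on $|z|=2$.
By Parseval's identity on $|z|=2$, every nonconstant coefficient of $\Theta_n$ tends to zero.
Hence $\Theta_n\to1$ weakly in $L^2$ of the unit circle, and~\eqref{eq:char} gives
$$\frac1{n^2}\sum_{(i,j)\in\la}e^{iu(j-i)/n}\,\longrightarrow\,\frac{1-\langle e^{2iu\Re\Psi}\rangle}{u^2}\,.$$
Since $\langle\Re\Psi\rangle=0$, the right side is the Fourier transform of
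$\frac12\bigl(\langle|x-2\Re\Psi|\rangle-|x|\bigr)$. The rescaled contents lie in $[-1,1]$, so their
distribution converges weakly to this density. Profiles are $1$-Lipschitz, so the convergence of
profiles is uniform.
\end{proof}

\subsection{Proof of Theorem~\ref{t:shape}}
It suffices to show that every subsequence has a further subsequence with the stated limit.
By~\eqref{eq:coprod} and orthonormality,
$$c(\la^1,\ldots,\la^r)\,=\,\ee_1\Bigl[s_R(p^1+\cdots+p^r)\,\overline{s_{\la^1}(p^1)\cdots s_{\la^r}(p^r)}\Bigr].$$
Take absolute values, and apply Lemma~\ref{l:gauss}(2) and Theorem~\ref{t:main}. We obtain points
$q^1,\ldots,q^r$, with sum $q$, such that
$$\log|s_R(q)|^2+\sum_i\log|s_{\la^i}(q^i)|^2-2\sum_i\|q^i\|^2\,\ge\,f^0_r\,n^2-o(n^2).$$
The left side can be written as
$$\Bigl(\log|s_R(q)|^2-\frac{\|q\|^2}r\Bigr)+\sum_i\Bigl(\log|s_{\la^i}(q^i)|^2-\|q^i\|^2\Bigr)
-\sum_i\Bigl\|q^i-\frac qr\Bigr\|^2.$$
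The first term is at most $f_r^0n^2+o(n^2)$, and all other terms are at most zero.
So each term is within $o(n^2)$ of its bound.

By Lemma~\ref{l:near}, along a subsequence we have $q^i_j/n\to\psi_je^{-ij\vartheta}$ for all $i$ and $j$.
Multiplying $q^i_j$ by $e^{ij\vartheta}$ changes neither $|s_{\la^i}(q^i)|$ nor $\|q^i\|$, so
Lemma~\ref{l:schur} applies to each $\la^i$. By~\eqref{eq:l2}, it gives
$\liminf|\la^i|/n^2\ge k_0m_0/r$. Since $\sum_i|\la^i|=km$, we must have $|\la^i|/n^2\to k_0m_0/r$
for every $i$. The second part of Lemma~\ref{l:schur} now gives the limit shape.
By conformal invariance, the law of $Z$ is the image of the uniform measure on the circle under~$\Psi$. \qed

\section{Final remarks}\label{s:fin}

\subsection{}
Every coefficient counted by $C(n)$ is a structure constant $c_{uv}^w$ of Schubert polynomials,
with $u,v,w\in S_n$. So the largest of these constants is at least $e^{\kappa n^2-O(n^{4/3})}$.
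We do not know whether it has a growth rate. Our proof relies on Schur functions being orthonormal
for a Gaussian measure, and we know no analogue of this for Schubert polynomials. For the same reason,
the method does not evaluate Stanley's limit for $u(n)$.

\subsection{}
By the Cauchy identity and Proposition~\ref{p:squares}, the number $N_r$ is the dimension of the space of
polynomials of degree $km$ on $r$-tuples of $k\times k$ matrices that are invariant under the left-right
action of $\mathrm{SL}_k\times\mathrm{SL}_k$. Thus Proposition~\ref{p:final} also gives the asymptotics
of the Hilbert function of \emph{matrix semi-invariants} when $k$ and $m$ are proportional.

\subsection{}
One can write $N_r$ as a contour integral of the type arising in the $O(n)$ matrix model, with loop
weight $r$. An invariant quadratic form as in~\eqref{eq:conic}, and its uniformization by elliptic
functions, are familiar from the saddle point analysis of that model~\cite{EK}. In our case the integrand
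is complex, and the argument of Section~\ref{s:main} avoids having to justify a saddle point.

Puzzles are also square--triangle tilings, see~\cite{ZJ}. Their bulk entropy was computed by
Widom~\cite{Wid} and Kalugin~\cite{Kal} using the Bethe ansatz. Corollary~\ref{c:puzzles} concerns a
bounded region and does not use these computations. It would be interesting to describe the interior of
a large random puzzle in terms of the map $\Psi$.

\subsection{}
The exponent $4/3$ comes from shrinking the disc in the proof of Proposition~\ref{p:deriv}.
We expect that the error in Theorem~\ref{t:main} can be reduced to $O(n\log n)$.

\end{document}
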